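\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\title{A short proof of Fakhruddin's theorem on multiplication maps for toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{abstract}
On a projective toric surface, the products of sections of an ample line
bundle and of a globally generated one span all sections of their tensor
product. We prove this by a single extremal choice of a lattice segment.
The surface need not be smooth. We also give a direct, explicit bound for
the cokernel when the second bundle is only assumed to be effective.
\end{abstract}

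\maketitle

For line bundles $\L$ and $\M$ on a variety $X$, write
\[
\mu_{\L,\M} : H^0(X,\L) \otimes H^0(X,\M) \to H^0(X,\L \otimes \M)
\]
for the multiplication of sections. We give short proofs of two theorems
about this map. In both of them $X$ is a normal projective toric surface,
possibly singular.

\begin{thm}\label{thm:onto}
  If $\L$ is ample and $\M$ is globally generated, then $\mu_{\L,\M}$ is onto.
\end{thm}

\begin{thm}\label{thm:bound}
  If $\L$ is ample and $\M$ has a nonzero section, then the cokernel of
  $\mu_{\L,\M}$ has dimension at most $\binom{n}{2} W^2$. Here $n$ is the
  number of edges of the polygon of $\L$, and $W$ is the largest lattice
  distance from a vertex of this polygon to the line spanned by an edge.
\end{thm}

For smooth $X$ both results are due to Fakhruddin \cite{fakhruddin}, the
second with an unspecified constant; see \cite{oda} for the related
problems of Oda. Ogata \cite{ogata} gave an independent proof of the
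first. The shortest earlier proof of Theorem \ref{thm:onto} that we know,
and the closest to ours, is that of Haase, Nill, Paffenholz and Santos
\cite{hnps}, which also covers singular $X$. Codenotti and Santos
\cite{cs} prove a stronger covering statement by a longer argument, which
also works with primitive segments.

We take two ideas from \cite{hnps}. One is to look for a lattice point in
the intersection of two polygons, a reformulation attributed there to
Howard \cite{howard}. The other is to compare a short chord of a polygon
with a parallel edge. Most of the work in \cite{hnps} goes into showing
that a nonempty intersection of two lattice polygons without lattice
points is a quadrilateral. This is done by an induction that shrinks one
of the polygons, and it rests on the fact that a lattice polygon whose
only lattice points are its vertices has width one. Our proof dispenses
with that whole step: we never determine the shape of the intersection,
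and neither polygon is modified.

Our proof of Theorem \ref{thm:bound} does not use Theorem
\ref{thm:onto}. The singular case was left open in \cite{fakhruddin}, and
we have not found it treated elsewhere.

\section{}

We begin with the standard facts on toric varieties that we need; see
\cite[\S 3.4]{fulton} and \cite[Chapters 4 and 6]{cls}. Let
$M \cong \Z^2$ be the character lattice and $\Delta$ the fan of $X$. Let
$v_1,\dots,v_n$ be the primitive generators of the rays of $\Delta$, and
$D_1,\dots,D_n$ the corresponding invariant curves. Every line bundle is
isomorphic to $\O(D)$ for a Cartier divisor $D=\sum a_iD_i$, and we can
take all $a_i\ge 0$ if the bundle has a nonzero section. The characters
$\chi^u$, with $u$ a lattice point of
\[
P_D=\{u\in M_{\R} : \la u,v_i\ra \ge -a_i \text{ for all } i\},
\]
form a basis of $H^0(X,\O(D))$. So for $\L=\O(D)$ and $\M=\O(E)$, the
cokernel of $\mu_{\L,\M}$ has a basis indexed by the lattice points of
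$P_{D+E}$ that do not belong to $(P_D\cap M)+(P_E\cap M)$.

By a \emph{lattice polygon} we mean the convex hull of a nonempty finite
set of lattice points; it may be a point or a segment. If $D$ is ample,
then $P_D$ is a two-dimensional lattice polygon with normal fan $\Delta$.
If moreover $\O(E)$ is globally generated, then $P_E$ is a lattice polygon
whose normal fan is refined by $\Delta$, and $P_{D+E}=P_D+P_E$.

A segment is \emph{primitive} if its two endpoints are lattice points and
it contains no others. In coordinates $(x,y)$ we call $y$ the
\emph{height}. The first lemma is well known.

\begin{lem}\label{lem:height}
  A lattice polygon that contains $(0,0)$, $(1,0)$ and a point of positive
  height contains a lattice point of height $1$.
\end{lem}

\begin{proof}
  The polygon has a vertex $(m,h)$ with $h\ge1$. The triangle spanned by
  $(0,0)$, $(1,0)$ and $(m,h)$ meets the line $y=1$ in the segment
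  $m/h\le x\le (m+h-1)/h$, and one of the integers $m,\dots,m+h-1$ is
  divisible by $h$.
\end{proof}

To prove the next lemma we take a primitive segment of one polygon that
crosses the other as far along as possible, and then move one of its
endpoints to get a segment still further along.

\begin{lem}\label{lem:meet}
  Let $P$ and $R$ be lattice polygons with $\dim P=2$. Assume that every
  linear form with a unique minimum point on $P$ has a unique maximum
  point on $R$. If $P$ and $R$ meet, then they have a lattice point in
  common.
\end{lem}

\begin{proof}
  Suppose that they meet but have no common lattice point. Call a
  primitive segment a \emph{bridge} if it lies in $R$ and meets $P$.
  Bridges exist: the vertices of $P$ lie outside $R$, so $P$ meets the
  boundary of $R$ in the plane, and this boundary is a union of primitive
  segments because $R$ cannot be a point. The endpoints of a bridge lie
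  outside $P$. Hence the line spanned by a bridge meets $P$ only between
  these endpoints. In particular it contains no vertex of $P$, and the
  bridge crosses two edges of $P$ at interior points of these edges.

  Fix two edges $f\ne g$ of $P$ that are crossed by a common bridge.
  Orient $f$ so that the distance to the line spanned by $g$ does not
  decrease along $f$. \emph{Among the finitely many bridges that cross
  both $f$ and $g$, let $[a,b]$ be one that crosses $f$ last.} Choose
  affine lattice coordinates in which $a=(0,0)$, $b=(1,0)$, and $f$
  points upwards.

  Let $w(t)$ be the length of the slice $P\cap\{y=t\}$. Then $w(0)<1$, and
  $w$ is concave on the range of heights of $P$. The edges $f$ and $g$
  cross the line $y=0$ and their endpoints have nonzero integer heights,
  so both reach the line $y=1$. Thus for $0\le t\le1$ the slice at height
  $t$ runs between $f$ and $g$. Its length is a fixed positive multiple
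  of the distance from its endpoint on $f$ to the line spanned by $g$, so
  $w(1)\ge w(0)$. By concavity, $w(t)\le w(0)<1$ for $t<0$. The lowest
  slice of $P$ has lattice endpoints, so it is a single point.

  By the hypothesis, applied to $y$, the polygon $R$ has a unique highest
  point. As $R$ contains both $a$ and $b$, this point has positive height,
  and Lemma \ref{lem:height} gives a lattice point $c\in R$ of height $1$.
  Since $c\notin P$, it lies either to the right of both $f$ and $g$, or
  to the left of both. Now $a$ lies to the left of both and $b$ to the
  right of both. So $[a,c]$ in the first case, or $[b,c]$ in the second,
  crosses both $f$ and $g$ at positive height. This segment lies in $R$,
  and it is primitive because the heights of its endpoints differ by $1$.
  It is therefore a bridge that crosses $f$ later than $[a,b]$ does, a
  contradiction.
\end{proof}

\begin{center}
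\begin{tikzpicture}[x=4.5cm,y=1.3cm]
  \fill[black!12] (0,-1) -- (0.5,1.5) -- (1,1.5) -- cycle;
  \draw[dotted] (-0.15,0) -- (1.25,0) node[right] {$y=0$};
  \draw[dotted] (-0.15,1) -- (1.25,1) node[right] {$y=1$};
  \draw[->] (0,-1) -- (0.5,1.5) node[above] {$f$};
  \draw (0,-1) -- (1,1.5) node[above] {$g$};
  \draw[thick] (0,0) -- (1,0);
  \draw[thick,dashed] (0,0) -- (1,1);
  \fill (0,0) circle[radius=1.5pt] node[below] {$a$};
  \fill (1,0) circle[radius=1.5pt] node[below] {$b$};
  \fill (1,1) circle[radius=1.5pt] node[below] {$c$};
  \node at (0.68,1.25) {$P$};
\end{tikzpicture}
\end{center}

\begin{proof}[Proof of Theorem \ref{thm:onto}]
  Write $\L=\O(D)$ and $\M=\O(E)$, and let $z$ be a lattice point of
  $P_{D+E}=P_D+P_E$. Then $P_D$ meets the lattice polygon $R=z-P_E$. A
  linear form with a unique minimum point on $P_D$ lies in the interior of
  a two-dimensional cone of $\Delta$. It therefore has a unique minimum
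  point on $P_E$, and so a unique maximum point on $R$. Lemma
  \ref{lem:meet} gives a lattice point $p\in P_D\cap R$, and
  $z=p+(z-p)$ with $z-p\in P_E\cap M$.
\end{proof}

\section{}

Now let $D=\sum a_iD_i$ be ample and let $E=\sum b_iD_i$ be a Cartier
divisor with all $b_i\ge0$. Put $d_i(p)=\la p,v_i\ra+a_i$. Each $d_i$
vanishes on an edge of $P_D$, and $0\le d_i\le W$ on $P_D$. For a lattice
point $z$ of $P_{D+E}$, put $e_i(z)=\la z,v_i\ra+a_i+b_i$; this is a
nonnegative integer. Then $z-p\in P_E$ if and only if
\begin{equation}\label{eq:div}
  d_i(p)\le e_i(z)\quad\text{for all } i.
\end{equation}

\begin{lem}\label{lem:corner}
  Let $z$ be a lattice point of $P_{D+E}$ that does not belong to
  $(P_D\cap M)+(P_E\cap M)$. Then there are $i$ and $j$ such that $v_i$
  and $v_j$ are linearly independent and $e_i(z),e_j(z)<W$.
\end{lem}

\begin{proof}
  Let $I=\{i : e_i(z)<W\}$, and suppose that the $v_i$ with $i\in I$ span
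  at most a line. We shall find a lattice point $p\in P_D$ satisfying
  \eqref{eq:div}, contrary to the assumption on $z$. Only the inequalities
  indexed by $I$ need to be checked. If $I\subset\{i\}$ for some $i$, take
  a vertex $p$ of $P_D$ with $d_i(p)=0$.

  Otherwise $I=\{i,j\}$ with $v_j=-v_i$. Put $h=a_i+a_j$. Then
  $d_i+d_j=h$, while $e_i(z)+e_j(z)=h+b_i+b_j\ge h$. So the integer
  $t=\min(e_i(z),h)$ satisfies $0\le t\le h$, $t\le e_i(z)$ and
  $h-t\le e_j(z)$. The lines $d_i=0$ and $d_i=h$ both contain edges of
  $P_D$. By convexity, the lattice line $d_i=t$ meets $P_D$ in a segment
  of lattice length at least $1$. Take for $p$ a lattice point of this
  segment.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
  Write $\L=\O(D)$ and $\M=\O(E)$ as above. A point $z$ as in Lemma
  \ref{lem:corner} is determined by the pair $i<j$ and the two integers
  $e_i(z),e_j(z)\in\{0,\dots,W-1\}$. So there are at most
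  $\binom{n}{2}W^2$ such points.
\end{proof}

No bound independent of $\M$ exists in dimension three. Let $S$ be the
blow-up of $\PP^2$ at a torus fixed point, with exceptional curve $F$, and
let $H$ be the pull-back of a line. The divisor $2H-F$ is ample, and
$h^0(2H-F)=5$, $h^0(F)=1$, $h^0(2H)=6$. On $S\times\PP^1$ take
$\L=\O(2H-F)\boxtimes\O(1)$ and $\M=\O(F)\boxtimes\O(k)$ with $k\ge 0$.
By the K\"unneth formula the cokernel of $\mu_{\L,\M}$ has dimension
$k+2$.

\medskip

\emph{Acknowledgements.} Besides the two ideas from \cite{hnps} named at
the beginning, we have borrowed one from \cite{fakhruddin}: the use, in
Lemma \ref{lem:corner}, of the fact that a lattice line running between
two parallel lattice segments meets their convex hull in a lattice point.

\begin{thebibliography}{9}

\bibitem{cs}
G.~Codenotti and F.~Santos,
\emph{Unimodular covers of $3$-dimensional parallelepipeds and Cayley sums},
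arXiv:1907.12312.

\bibitem{cls}
D.~Cox, J.~Little and H.~Schenck,
\emph{Toric varieties}, Graduate Studies in Mathematics 124,
American Mathematical Society, 2011.

\bibitem{fakhruddin}
N.~Fakhruddin,
\emph{Multiplication maps of linear systems on smooth projective toric surfaces},
arXiv:math/0208178.

\bibitem{fulton}
W.~Fulton,
\emph{Introduction to toric varieties}, Annals of Mathematics Studies 131,
Princeton University Press, 1993.

\bibitem{hnps}
C.~Haase, B.~Nill, A.~Paffenholz and F.~Santos,
\emph{Lattice points in Minkowski sums},
Electron. J. Combin. \textbf{15} (2008), Note 11; arXiv:0711.4393.

\bibitem{howard}
B.~J.~Howard,
\emph{Matroids and geometric invariant theory of torus actions on flag spaces},
J. Algebra \textbf{312} (2007), 527--541.

\bibitem{oda}
T.~Oda,
\emph{Problems on Minkowski sums of convex lattice polytopes},
arXiv:0812.1418.

\bibitem{ogata}
S.~Ogata,
\emph{Multiplication maps of complete linear systems on projective toric surfaces},
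Interdiscip. Inform. Sci. \textbf{12} (2006), 93--107.

\end{thebibliography}

\end{document}
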